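\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\allowdisplaybreaks

\title{1+1 Gaudin Model as a Gauged Heisenberg Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zotov's theorem on the Hamiltonian description of the rational and elliptic ${\rm sl}(2)$ 1+1 Gaudin models. The constant term of the Lax matrix at a marked point is a connection along the space variable. The second conserved density is the energy of a single Heisenberg magnet coupled to this connection and to an external field. Gauge invariance reduces the evaluation of the density to the case of a constant residue, and one integration by parts gives the equations of motion of all $n$ sites. We also obtain a Hamiltonian for the second flow in the ${\rm sl}(N)$ case with an arbitrary semisimple residue.

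\medskip\noindent
{\it Mathematics Subject Classification:} 37K10; 37K20; 14H70.
\end{abstract}

\section{Introduction}

The Gaudin magnet \cite{Gaudin} is a system of $n$ spins $S^1,\dots,S^n$ attached to marked points $z_1,\dots,z_n$ of a curve. On the sphere its Lax matrix is
\begin{gather*}
L(z)=\sum_{c=1}^n\frac{S^c}{z-z_c},
\end{gather*}
and on an elliptic curve $1/z$ is replaced by quasi-periodic functions \cite{RS}. In the 1+1 version \cite{LOZ,Z} the spins depend on a point $x$ of a circle, and the dynamics takes the zero-curvature form
\begin{gather}\label{zs}
\p_tL-k\p_xM=[L,M].
\end{gather}
Each marked point carries its own hierarchy. The first flows include the principal chiral model, and the second flows couple $n$ Landau--Lifshitz magnets. A.~Zotov \cite{Z} found these equations and proved for ${\rm sl}(2,\mathbb C)$ that they are generated by the conserved densities coming from the Riccati equation \cite[Lemmas 4.1, 4.2 and Theorem 4.1]{Z}.

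That proof consists of two computations. First, the Riccati potential is expanded to second order in the matrix elements of $L$, and integrations by parts bring the result to a sum of five traces, of degree up to four in the spins. Second, the Poisson brackets of this sum with the spins are compared with the equations of motion. The second computation is left to the reader in \cite{Z}.

The model was reviewed in \cite{LOZ22} and carried over to other $R$-matrices in \cite{LOZ14,DLOZ}. A Hamiltonian for one ${\rm gl}(N)$ spin of rank one was given in \cite{AZ}. There are also general schemes which produce zero-curvature equations for whole hierarchies: the classical $r$-matrix method \cite{Sk,FT}, central extensions of current algebras \cite{STS} and, for rational and trigonometric $r$-matrices, Lagrangian multiforms \cite{CSV}. They rest on the classical Yang--Baxter equation and on a formal dressing of the Lax operator. To get the theorem from them one must still compute the second density and the second $M$-matrix and match them with the formulae of \cite{Z}.

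{\it Our aim} is to prove the theorem, together with the two lemmas, without either computation and without the general schemes. Fix a marked point $z_a$ and write
\begin{gather}\label{exp}
L=\frac{S}{u}+A+uB+O(u^2),\qquad u=z-z_a,\qquad D=k\p_x+[A,\,\cdot\,].
\end{gather}
The other spins enter only through the connection $A$ and the field $B$. Our main observation is that the five traces add up to
\begin{gather}\label{main}
\frac{1}{16\la^2}\langle(DS)^2\rangle-\frac12\langle SB\rangle,
\end{gather}
where $\pm\la$ are the eigenvalues of $S$ and $\langle\ \rangle$ is the trace. Since this expression is gauge invariant, it is enough to compare it with the Riccati density for constant $S$. Since it is the Heisenberg energy with $k\p_x$ replaced by $D$, its variation for $n$ sites is the same calculation as for one site.

The tools are known. The gauge in which the spin is constant goes back to V.~Zakharov and L.~Takhtajan \cite{ZT}. The invariance of the Schr\"odinger potential under triangular gauge transformations is the simplest case of the Drinfeld--Sokolov reduction \cite{DS}. The Heisenberg energy with a covariant derivative is used in the theory of chiral magnets, where a background connection encodes the Dzyaloshinskii--Moriya interaction \cite{LLZ,HST}. What we add is the form (\ref{main}) of the Gaudin density, which we have not met in the literature on this model, and the proof based on it. No result of the works above is assumed.

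Section \ref{s2} recalls the equations and the densities from \cite{Z}. The whole proof is in Section \ref{s3}: we establish (\ref{main}) (Lemmas \ref{l1} and \ref{l2}) and derive the flows (Theorem \ref{th}). Section \ref{s4} is a complement on the L-A pair and the ${\rm sl}(N,\mathbb C)$ case (Proposition \ref{pr}). The elliptic functions are defined in the appendix.

\section{${\rm sl}(2,\mathbb C)$ 1+1 Gaudin models}\label{s2}

\subsection{XXX and XYZ magnets}

The phase space consists of smooth periodic fields $S^b(x)=\sum_{\alpha=1}^3S^b_\alpha(x)\sigma_\alpha$, $b=1,\dots,n$, with fixed constant eigenvalues $\pm\la_b$. Here $\sigma_\alpha$ are the Pauli matrices, and the Poisson structure is
\begin{gather}\label{pb}
\{S^b_\alpha(x),S^c_\beta(y)\}=2i\,\delta^{bc}\varepsilon_{\alpha\beta\gamma}S^b_\gamma(x)\,\delta(x-y).
\end{gather}
Since $\langle\sigma_\alpha\sigma_\beta\rangle=2\delta_{\alpha\beta}$ and $[\sigma_\gamma,\sigma_\alpha]=2i\varepsilon_{\alpha\beta\gamma}\sigma_\beta$, in matrix form this reads
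\begin{gather}\label{rule}
\delta\mathcal H=\frac12\sum_b\oint{\rm d}x\,\langle G^b\delta S^b\rangle
\quad\Longrightarrow\quad
\p_tS^b=\{\mathcal H,S^b\}=[S^b,G^b].
\end{gather}
Variations along the phase space, $\delta S^b=[S^b,X^b]$, determine $G^b$ up to terms commuting with $S^b$. Such terms do not affect the flow.

The Lax matrix is
\begin{gather}\label{lax}
L(z)=\sum_{c=1}^n\hat\vf(z-z_c)S^c,\qquad \hat\vf(z)\sigma_\alpha=\vf_\alpha(z)\sigma_\alpha,
\end{gather}
with distinct marked points. In the rational (XXX) case $\vf_\alpha(z)=1/z$, and in the elliptic (XYZ) case $\vf_\alpha(z)^2=\wp(z)-\wp(\omega_\alpha)$, where $\omega_\alpha$ are the half-periods. All we need is that
\begin{gather}\label{phi}
\vf_\alpha(-z)=-\vf_\alpha(z),\qquad \vf_\alpha(z)=\frac1z-\frac z2\,\wp_\alpha+O(z^3),
\end{gather}
with $\wp_\alpha=0$ and $\wp_\alpha=\wp(\omega_\alpha)$ respectively. Put
\begin{gather*}
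\hat\vf_{bc}=\hat\vf(z_b-z_c)=-\hat\vf_{cb},\qquad
\hat F_{bc}=-\hat\vf'(z_b-z_c)=\hat F_{cb},\qquad
\hat\wp\,\sigma_\alpha=\wp_\alpha\sigma_\alpha.
\end{gather*}
These operators are diagonal in the Pauli basis, hence symmetric for the trace form.

From now on we fix a site $a$ with $\la_a\neq0$ and write $S=S^a$, $\la=\la_a$, $S_x=\p_xS$. The coefficients in (\ref{exp}) are
\begin{gather}\label{AB}
A=\sum_{c\neq a}\hat\vf_{ac}S^c,\qquad B=-\frac12\hat\wp S-\sum_{c\neq a}\hat F_{ac}S^c,
\end{gather}
and $H_a=-\frac12\langle SA\rangle$ is the Gaudin Hamiltonian. The first flow is
\begin{gather}\label{first}
\p_{t_a}S^a-k\p_xS^a=-\sum_{c\neq a}[S^a,\hat\vf_{ac}S^c],\qquad
\p_{t_a}S^b=[S^b,\hat\vf_{ba}S^a],\quad b\neq a.
\end{gather}
The second flow is
\begin{gather}\label{second}
\begin{aligned}
\p_{\tilde t_a}S^a-k\p_x\eta&=[S^a,\hat\wp S^a]+\sum_{c\neq a}\big([\eta,\hat\vf_{ca}S^c]-[\hat F_{ca}S^c,S^a]\big),\\
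\p_{\tilde t_a}S^b&=[\hat\vf_{ab}\eta,S^b]+[S^b,\hat F_{ba}S^a],\qquad b\neq a,
\end{aligned}
\end{gather}
where
\begin{gather}\label{eta}
\eta=-\frac{k}{4\la^2}[S,S_x]+A+\frac{H_a}{\la^2}S.
\end{gather}
In the elliptic case (\ref{second}) is the system of interacting Landau--Lifshitz magnets of \cite[Section 4.2]{Z}. For $\hat\vf_{bc}=(z_b-z_c)^{-1}$, $\hat F_{bc}=(z_b-z_c)^{-2}$ and $\hat\wp=0$ it is the system of interacting Heisenberg magnets of \cite[Section 4.1]{Z}. We treat both at once.

\subsection{Conserved densities}

The linear problem $(k\p_x+L)\psi=0$ reduces to a Schr\"odinger equation with the potential
\begin{gather*}
T=L_{12}L_{21}+L_{11}^2+kL_{11}\frac{\p_xL_{12}}{L_{12}}-k\p_xL_{11}
-\frac{k^2}{2}\frac{\p_x^2L_{12}}{L_{12}}+\frac{3k^2}{4}\left(\frac{\p_xL_{12}}{L_{12}}\right)^2,
\end{gather*}
that is,
\begin{gather}\label{T}
T=L_{12}L_{21}+p^2-k\p_xp,\qquad p=L_{11}+\frac k2\frac{\p_xL_{12}}{L_{12}}.
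\end{gather}
If the matrix element $S_{12}(x)$ has no zeros, then $T=\la^2u^{-2}+T_{-1}u^{-1}+T_0+\cdots$. On this open set of fields the densities are defined by $h_{a,j}=-\la\chi_{j-1}$, where $\chi=\la u^{-1}+\chi_0+u\chi_1+\cdots$ solves the Riccati equation $k\p_x\chi+\chi^2=T$. Its first coefficients give $2\la\chi_0=T_{-1}$ and $2\la\chi_1=T_0-\chi_0^2-k\p_x\chi_0$. Writing $\simeq$ for equality up to the $x$-derivative of a periodic function, we have
\begin{gather}\label{h}
h_{a,1}=-\frac12T_{-1},\qquad h_{a,2}\simeq-\frac12T_0+\frac{1}{8\la^2}T_{-1}^2.
\end{gather}
The explicit densities of \cite{Z} are $P_a+H_a$ and $\mathcal E_a$, where
\begin{gather}
P_a=-\frac k2S_{11}\frac{\p_xS_{12}}{S_{12}},\nonumber\\
\mathcal E_a=-\frac14\langle A^2\rangle-\frac12\langle SB\rangle+\frac{1}{8\la^2}\langle SA\rangle^2
-\frac{k}{4\la^2}\langle AS_xS\rangle+\frac{k^2}{16\la^2}\langle S_x^2\rangle.\label{E}
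\end{gather}
Their agreement with (\ref{h}) is part of what we prove. Note that $\mathcal E_a$ is defined on the whole phase space.

\section{Hamiltonian description}\label{s3}

\subsection{Covariant reformulation}

In this subsection $A$ and $B$ may be any traceless periodic matrices, and $S^2=\la^2$. The operator $D=k\p_x+[A,\,\cdot\,]$ obeys the same rules as an ordinary derivative:
\begin{gather}\label{D}
D[X,Y]=[DX,Y]+[X,DY],\qquad \langle X\,DY\rangle\simeq-\langle(DX)Y\rangle.
\end{gather}

\begin{lemma}\label{l1}
The expressions \eqref{eta} and \eqref{E} are equal to
\begin{gather}\label{cov}
\eta=-\frac{1}{4\la^2}[S,DS],\qquad
\mathcal E_a=\frac{1}{16\la^2}\langle(DS)^2\rangle-\frac12\langle SB\rangle.
\end{gather}
\end{lemma}

\begin{proof}
Traceless $2\times2$ matrices satisfy $XY+YX=\langle XY\rangle$, so $[S,[S,A]]=4\la^2A-2\langle SA\rangle S$. Also $SS_x=-S_xS$, because $S^2$ is constant. With $DS=kS_x-[S,A]$ this gives
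\begin{gather*}
[S,DS]=k[S,S_x]-4\la^2A+2\langle SA\rangle S,\\
\begin{aligned}
\langle(DS)^2\rangle&=k^2\langle S_x^2\rangle+2k\langle A[S,S_x]\rangle-\langle A[S,[S,A]]\rangle\\
&=k^2\langle S_x^2\rangle-4k\langle AS_xS\rangle-4\la^2\langle A^2\rangle+2\langle SA\rangle^2.
\end{aligned}
\end{gather*}
Divide by $-4\la^2$ and by $16\la^2$ respectively.
\end{proof}

\begin{lemma}\label{l2}
The Riccati densities satisfy $h_{a,1}\simeq P_a+H_a$ and $h_{a,2}\simeq\mathcal E_a$.
\end{lemma}

\begin{proof}
The residue of (\ref{T}) is $T_{-1}=\langle SA\rangle-2P_a-k\p_xS_{11}$, which is the first statement.

For the second, consider gauge transformations $L\to g^{-1}Lg+kg^{-1}g_x$ with $g$ independent of $z$. They conjugate $S$, $B$ and $DS$, so by (\ref{cov}) they preserve $\mathcal E_a$. The lower triangular ones also preserve $T$. Indeed, for periodic $w$ and nonvanishing periodic $f$ they act on $(L_{11},L_{12},L_{21})$ as follows:
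\begin{align*}
g&=\begin{pmatrix}1&0\\ w&1\end{pmatrix}:&&
\big(L_{11}+wL_{12},\ \ L_{12},\ \ L_{21}-2wL_{11}-w^2L_{12}+kw_x\big),\\
g&=\begin{pmatrix}f^{1/2}&0\\ 0&f^{-1/2}\end{pmatrix}:&&
\Big(L_{11}+\frac{kf_x}{2f},\ \ \frac{L_{12}}{f},\ \ fL_{21}\Big).
\end{align*}
In the first case $p\to p+wL_{12}$, so $p^2-k\p_xp$ gains $L_{12}(2wL_{11}+w^2L_{12}-kw_x)$, which is what $L_{12}L_{21}$ loses. In the second case $p$ and $L_{12}L_{21}$ do not change. The square root drops out, so the new $L$ is periodic.

Applying these with $w=-S_{11}/S_{12}$ and $f=S_{12}$, we may assume that
\begin{gather*}
S=\begin{pmatrix}0&1\\ \la^2&0\end{pmatrix}.
\end{gather*}
Now $L_{11}=A_{11}+O(u)$ and $\p_xL_{12}/L_{12}=O(u)$, so that $T=\frac12\langle L^2\rangle-k\p_xA_{11}+O(u)$. Hence
\begin{gather*}
T_{-1}=\langle SA\rangle,\qquad T_0\simeq\frac12\langle A^2\rangle+\langle SB\rangle,
\end{gather*}
and (\ref{h}) gives the first three terms of (\ref{E}). The last two vanish, since $S_x=0$.
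\end{proof}

\subsection{Equations of motion}

\begin{theorem}[Zotov \cite{Z}]\label{th}
In the rational and in the elliptic case, for any number of sites, the Hamiltonians
\begin{gather*}
\mathcal H_{a,1}=\oint{\rm d}x\,h_{a,1}=\oint{\rm d}x\,(P_a+H_a),\qquad
\mathcal H_{a,2}=\oint{\rm d}x\,h_{a,2}=\oint{\rm d}x\,\mathcal E_a
\end{gather*}
generate the flows \eqref{first} and \eqref{second} respectively with respect to the brackets \eqref{pb}. For $\oint{\rm d}x\,\mathcal E_a$ this holds on the whole phase space.
\end{theorem}

\begin{proof}
The two forms of each Hamiltonian agree by Lemma \ref{l2}.

{\it Second flow.} Vary (\ref{cov}). We have $\delta(DS)=D\delta S+[\delta A,S]$ and
\begin{gather*}
\langle DS\,[\delta A,S]\rangle=\langle[S,DS]\,\delta A\rangle=-4\la^2\langle\eta\,\delta A\rangle.
\end{gather*}
After one integration by parts,
\begin{gather*}
2\,\delta\mathcal E_a\simeq-\Big\langle\Big(\frac{D^2S}{4\la^2}+B\Big)\delta S\Big\rangle
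-\langle\eta\,\delta A\rangle-\langle S\,\delta B\rangle.
\end{gather*}
By (\ref{AB}), $A$ and $B$ are linear in the spins, with symmetric operators as coefficients. So the gradients in (\ref{rule}) are
\begin{gather*}
G^a=-\frac{D^2S}{4\la^2}+\hat\wp S+\sum_{c\neq a}\hat F_{ac}S^c,\qquad
G^b=\hat F_{ab}S-\hat\vf_{ab}\eta,\quad b\neq a.
\end{gather*}
For $b\neq a$ the equation $\p_{\tilde t_a}S^b=[S^b,G^b]$ is the second line of (\ref{second}). For $b=a$ it is the first line, because by (\ref{D}) and (\ref{cov})
\begin{gather*}
-\frac{1}{4\la^2}[S,D^2S]=D\eta=k\p_x\eta+\sum_{c\neq a}[\eta,\hat\vf_{ca}S^c].
\end{gather*}

{\it First flow.} The term $H_a=-\frac12\langle SA\rangle$ has gradients $G^a=-A$ and $G^b=\hat\vf_{ba}S$, which give the commutators in (\ref{first}). The term $P_a$ involves only $S$, and
\begin{gather*}
\delta P_a\simeq\frac{k}{2S_{12}}\big(\p_xS_{11}\,\delta S_{12}-\p_xS_{12}\,\delta S_{11}\big).
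\end{gather*}
For $S_{11}=S_3$ and $S_{12}=S_1-iS_2$, formula (\ref{pb}) reads $\{S_{12}(x),S_{11}(y)\}=2S_{12}(x)\delta(x-y)$. Thus $\oint{\rm d}x\,P_a$ acts as $k\p_x$ on $S_{11}$ and $S_{12}$, and therefore also on $S_{21}=(\la^2-S_{11}^2)/S_{12}$. This is the remaining term of (\ref{first}).
\end{proof}

\begin{remark}
The curve entered only through (\ref{phi}). The theorem therefore holds for any three odd functions with such an expansion, whether or not they satisfy an addition formula.
\end{remark}

\section{L-A pair and ${\rm sl}(N,\mathbb C)$ case}\label{s4}

This section is not needed for Theorem \ref{th}. It recovers the zero-curvature form of (\ref{second}) and extends the Hamiltonian to any rank. The argument is an elementary instance of the principle that gauge invariant functionals generate zero-curvature equations \cite{DS,STS}. Inverting $\ad_S$ on its image is the usual device for generalized Heisenberg magnets, see e.g.\ \cite{V}.

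Let the spins take values in fixed conjugacy classes of ${\rm sl}(N,\mathbb C)$, and let the class of $S=S^a$ be semisimple. Put $L=\sum_c\hat\vf(z-z_c)S^c$, where $\hat\vf(z)$ is $1/z$ or the elliptic operator of the appendix. In both cases
\begin{gather}\label{skew}
\hat\vf(z)^*=-\hat\vf(-z),\qquad \hat\vf(z)=\frac1z+r_0+zr_1+O(z^2),
\end{gather}
where $*$ is the adjoint for the trace form. In particular $r_0^*=-r_0$, $r_1^*=r_1$ and $\hat\vf'(z)^*=\hat\vf'(-z)$. The coefficients in (\ref{exp}) are now
\begin{gather}\label{ABN}
A=r_0S+\sum_{c\neq a}\hat\vf(z_a-z_c)S^c,\qquad B=r_1S+\sum_{c\neq a}\hat\vf'(z_a-z_c)S^c.
\end{gather}
The Poisson--Lie structure is given by (\ref{rule}) with $\frac1N$ in place of $\frac12$. Equivalently, the flow of $\mathcal H$ is determined by
\begin{gather}\label{ruleN}
-N\,\delta\mathcal H=\sum_b\oint{\rm d}x\,\langle X^b\p_tS^b\rangle\qquad\text{for all }\ \delta S^b=[S^b,X^b].
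\end{gather}

The Lie algebra is the orthogonal direct sum of the kernel and the image of $\ad_S$. The image is the tangent space to the conjugacy class, so it contains $DS$. Hence there is a unique $\eta$ in the image with
\begin{gather}\label{etaN}
[\eta,S]=DS.
\end{gather}

\begin{proposition}\label{pr}
Let
\begin{gather*}
\mathcal H=-\frac1N\oint{\rm d}x\,\Big(\frac12\langle\eta^2\rangle+\langle SB\rangle\Big),\qquad
M(z)=-\hat\vf'(z-z_a)S+\hat\vf(z-z_a)\eta.
\end{gather*}
The Hamiltonian equations of $\mathcal H$ are equivalent to the zero-curvature equation \eqref{zs}.
\end{proposition}

\begin{proof}
Regard $\eta$ as a function of independent $S$ and $A$. For fixed $S$, (\ref{etaN}) shows that $\delta\eta-\delta A$ commutes with $S$, so $\langle\eta\,\delta\eta\rangle=\langle\eta\,\delta A\rangle$. The gauge variation $\delta S=[S,X]$, $\delta A=DX$ conjugates $\eta$ and preserves $\langle\eta^2\rangle$. Subtracting it from a general variation with $\delta S=[S,X]$, we get
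\begin{gather*}
\frac12\delta\langle\eta^2\rangle=\langle\eta(\delta A-DX)\rangle\simeq\langle\eta\,\delta A\rangle+\langle X\,D\eta\rangle.
\end{gather*}
Also $\delta\langle SB\rangle=\langle S\,\delta B\rangle+\langle X[B,S]\rangle$. Let $m_b$ be the constant term of the Laurent series of $M$ at $z_b$, so that $m_a=r_0\eta-r_1S$ and $m_b=M(z_b)$ for $b\neq a$. By (\ref{skew}) and (\ref{ABN}),
\begin{gather*}
\langle\eta\,\delta A\rangle+\langle S\,\delta B\rangle=-\sum_b\langle m_b\,\delta S^b\rangle=\sum_b\langle X^b[S^b,m_b]\rangle.
\end{gather*}
Thus (\ref{ruleN}) gives
\begin{gather}\label{eqN}
\p_tS=D\eta+[B,S]+[S,m_a],\qquad \p_tS^b=[S^b,m_b],\quad b\neq a.
\end{gather}

Since $M=Su^{-2}+\eta u^{-1}+m_a+O(u)$, the right-hand sides of (\ref{eqN}) are the residues of $k\p_xM+[L,M]$ at the marked points. The poles of this function are simple, because the coefficients of $u^{-3}$ and $u^{-2}$ are $[S,S]=0$ and $DS-[\eta,S]=0$. So (\ref{eqN}) holds exactly when $\p_tL-k\p_xM-[L,M]$ has no poles. In that case it is zero by Liouville's theorem: in the rational case it decays at infinity, and in the elliptic case it satisfies (\ref{qp}).
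\end{proof}

\begin{remark}
For $N=2$ the solution of (\ref{etaN}) is the matrix $\eta$ of (\ref{cov}), and $\langle(DS)^2\rangle=-4\la^2\langle\eta^2\rangle$. Hence $\mathcal H=\mathcal H_{a,2}$. For general $N$, $M$ is the matrix of \cite[Proposition 3.2]{Z} with the particular solution $\Delta\eta=\eta-A$ of the constraint $-kS_x=[S,\Delta\eta]$ imposed there.
\end{remark}

\appendix

\section{Elliptic functions}

Let $\vartheta$ be the odd theta function of the lattice $\mathbb Z+\tau\mathbb Z$, and let $\epsilon=e^{2\pi i/N}$. For nonzero $\gamma\in(\mathbb Z/N\mathbb Z)^2$ put
\begin{gather*}
\vf_\gamma(z)=e^{2\pi i\gamma_2z/N}\,\frac{\vartheta'(0)\vartheta(z+\omega_\gamma)}{\vartheta(z)\vartheta(\omega_\gamma)},\qquad
\omega_\gamma=\frac{\gamma_1+\gamma_2\tau}{N}.
\end{gather*}
Modulo the lattice this function has one pole, at $z=0$, which is simple with residue $1$. The oddness and quasi-periodicity of $\vartheta$ give
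\begin{gather*}
\vf_{-\gamma}(-z)=-\vf_\gamma(z),\qquad
\vf_\gamma(z+1)=\epsilon^{\gamma_2}\vf_\gamma(z),\qquad
\vf_\gamma(z+\tau)=\epsilon^{-\gamma_1}\vf_\gamma(z).
\end{gather*}

Let $Q={\rm diag}(\epsilon,\dots,\epsilon^N)$, and let $\Lambda$ be the cyclic shift with $\Lambda Q=\epsilon Q\Lambda$. The matrices $J_\gamma=Q^{\gamma_1}\Lambda^{\gamma_2}$ form a basis of ${\rm sl}(N,\mathbb C)$, and we set $\hat\vf(z)J_\gamma=\vf_\gamma(z)J_\gamma$. Since $\langle J_\beta J_\gamma\rangle=0$ unless $\beta+\gamma=0$, this operator satisfies (\ref{skew}). The matrices $L$ and $M$, and hence their commutator, obey
\begin{gather}\label{qp}
Y(z+1)=Q^{-1}Y(z)Q,\qquad Y(z+\tau)=\Lambda^{-1}Y(z)\Lambda.
\end{gather}
An entire traceless solution of (\ref{qp}) has periods $N$ and $N\tau$, so it is constant. It then commutes with $Q$ and $\Lambda$, so it is zero.

For $N=2$ the matrices $J_{(0,1)}$, $J_{(1,1)}$, $J_{(1,0)}$ are proportional to $\sigma_1$, $\sigma_2$, $\sigma_3$. Here $\gamma=-\gamma$, so $\vf_\gamma$ is odd. Its square is elliptic, has principal part $z^{-2}$ and vanishes at $\omega_\gamma$. It therefore equals $\wp(z)-\wp(\omega_\gamma)$, which gives (\ref{phi}).

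Finally, we compare notation. In \cite{Z} one has $F_\gamma(z)=\vf_\gamma(z)\big(E_1(z)+E_1(\omega_\gamma)-E_1(z+\omega_\gamma)\big)$ with $E_1=\vartheta'/\vartheta$. Logarithmic differentiation gives $F_\gamma=-\vf_\gamma'+c_\gamma\vf_\gamma$, where $c_\gamma=E_1(\omega_\gamma)+2\pi i\gamma_2/N$ is the constant term of $\vf_\gamma$ at $z=0$, i.e., the eigenvalue of $r_0$. For $N=2$ it vanishes, so our $\hat F_{bc}$ is the operator used in \cite{Z}.

\end{document}
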